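\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\bB}{\mathbf B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\ii}{\mathrm i}
\newcommand{\ls}{\lesssim}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\begin{document}

\begin{center}
\Large High Dimensional Correlation Matrices without Moment Conditions:\\ Limit Laws and Their Applications
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
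\end{center}

\begin{center}\textbf{Abstract}\end{center}
We study linear spectral statistics of Pearson's sample correlation matrix of $p$ independent variables, with $p$ proportional to the sample size $n$. No moment, symmetry or tail condition is imposed, and the variables may have different distributions. One parameter $\Lambda_n$, computed from the self-normalized data, governs the fluctuations. The classical central limit theorem (CLT) holds if and only if $\Lambda_n\to0$. For bounded $\Lambda_n$ the limit is the sum of a Gaussian variable and an explicit Poisson integral. When $\Lambda_n\to\infty$ the fluctuations are Gaussian on the scale $\Lambda_n^{1/2}$. We also show that a smooth, compactly supported statistic is asymptotically normal as soon as its variance diverges. As applications we obtain limit theorems for general test functions at tail indices $\alpha\le3$, and an independence test whose asymptotic level is correct for all marginal distributions.

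\section{Introduction}

Data sets in finance, genetics and economics often contain about as many variables as observations, and these variables often have heavy tails. Tests of independence for such data are commonly built from the sample correlation matrix $\bB_n$ through a linear spectral statistic (LSS) $\tr f(\bB_n)$. The statistic $\tr\bB_n^2$ of Schott (2005) is the basic example. Sample correlations are bounded whatever the distribution of the data, so one may hope for a null distribution theory that needs no moments. This paper provides such a theory.

Gao, Han, Pan and Yang (2017), in work that first appeared in 2014, proved a CLT for analytic $f$ under finite fourth moments. Yin, Zheng and Zou (2023) allowed dependent variables. Heiny and Parolya (2024) and Li, Liu, Xie and Zhou (2026) treated the log-determinant with an infinite fourth moment. For general analytic $f$, the strongest result we know is that of Li, Pan, Xie and Zhou (2024). They consider the uncentered correlation matrix of i.i.d.\ entries $\xi$ with a regularly varying tail of index $\alpha\in(2,4]$, with $\lim p/n\ne1$, and identify $x^3\PP(|\xi|>x)\to0$ as necessary and sufficient for the classical CLT. They conjecture that a differently normalized CLT holds for $\alpha\in(0,3)$.

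Beyond this threshold, the fluctuation results known to us concern $f(x)=x^2$. Chen, Pan and Wang (2026) and Heiny, Hu and Seo (2026) prove CLTs for Schott's statistic under regular variation, for a wide range of growth rates of $p$. The latter paper also finds a limit of Poisson type for $\alpha<3$ at a critical rate $p=o(n)$. For extreme eigenvalues, phase transitions were found by Lin, Pan, Zhao and Zhou (2026) and by Li, Lin, Liu, Xie and Zhao (2026). The last authors trace the outliers to \emph{collisions}, that is, large values of different variables in the same observation. For $\alpha<2$ even the limiting spectral distribution changes (Heiny and Yao, 2022).

We treat general test functions and arbitrary distributions. The result extends the real case of Gao et al.\ (2017) in three ways.
\begin{enumerate}
\item We characterize the validity of the classical CLT for all triangular arrays and all ratios $c\in(0,\infty)$. Regular variation and identical distributions are not assumed, and analyticity is replaced by smoothness.
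\item At the threshold we find the limit law, which is in general not Gaussian.
\item Beyond the threshold we prove a CLT with a larger normalization. For Pearson's matrix this confirms the conjecture of Li, Pan, Xie and Zhou (2024).
\end{enumerate}

Several ideas in the proofs are borrowed. The martingale decomposition is that of Bai and Silverstein (2004) and Gao et al.\ (2017). Matrix exponentials were used for LSS by Lytova and Pastur (2009). The passage from a dense class of test functions through a variance bound follows Shcherbina (2011). Normal approximation through second differences is in the spirit of Chatterjee (2008). CLTs with growing variance were proved for heavy-tailed Wigner matrices by Benaych-Georges, Guionnet and Male (2014) and Benaych-Georges and Maltsev (2016). The new ingredients are a variance bound of the exact order for every distribution, the separation of collisions from the Gaussian part of each martingale difference, and a bound for the variance of the quadratic variation by its own mean.

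Section 2 defines the statistics and their limits. Section 3 states the theorems and two applications, and Section 4 concludes. The proofs are in Section 5, and the supporting lemmas are proved in Section 6.

\section{Linear Spectral Statistics}

Let $y_i=(X_{i1},\dots,X_{in})^T\in\R^n$ contain the observations of the $i$th variable. Our only standing assumption is the following.

\medskip\noindent\textbf{Assumption A.} \emph{The vectors $y_1,\dots,y_p$ are independent, the entries of each $y_i$ are exchangeable, and $p/n\to c\in(0,\infty)$.}\medskip

The law of $y_i$ may depend on $i$ and $n$. Thus i.i.d.\ observations, ranks and random permutations of fixed data are all allowed. Let $\cH\subset\R^n$ be the orthogonal complement of $\mathbf 1=(1,\dots,1)^T$. Put $N=n-1$, $c_n=p/N$ and
\[
r_i=\frac{y_i-\bar y_i\mathbf 1}{\|y_i-\bar y_i\mathbf 1\|}\in\cH,\qquad \rho_{ij}=r_i^Tr_j,\qquad \bB_n=(\rho_{ij})_{p\times p},
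\]
where $\bar y_i$ is the sample mean. If $y_i$ is constant, $r_i$ is drawn independently and uniformly from the unit sphere of $\cH$. Let $F_c$ be the Mar\v cenko--Pastur law, whose continuous part has support $I_c=[(1-\sqrt c)^2,(1+\sqrt c)^2]$. The statistics of interest are
\[
L_n(f)=\tr f(\bB_n),\qquad T_n(f)=L_n(f)-p\int f\,dF_{c_n}.
\]
The use of $n-1$ in $c_n$ follows Zheng, Bai and Yao (2015). The test functions range over the class $\cF$ of real $f\in C^6[0,\infty)$ such that, for some $\theta>0$,
\[
\|f\|_\theta=\max_{0\le k\le6}\ \sup_{x\ge0}e^{-\theta x}|f^{(k)}(x)|<\infty .
\]
This class contains the polynomials and the restrictions of functions in $C_c^\infty(\R)$.

The distribution of the data enters through
\[
Q_i=\sum_{k=1}^nr_{ik}^4,\quad q_i=\E Q_i\in[n^{-1},1],\quad \delta_n=\frac1n\sum_{i=1}^pq_i,\quad \Lambda_n=n\delta_n^2,\quad s_n^2=1+\Lambda_n,
\]
and through the \emph{collision measure} $\nu_n$ on $(0,1]$. With $(\tilde r_j)$ an independent copy of $(r_j)$, it is defined by
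\begin{equation}\label{nu}
\int\varphi\,d\nu_n=\frac1{2n}\sum_{i,j=1}^p\sum_{k,l=1}^n\E\,\varphi(r_{ik}^2\tilde r_{jl}^2)\qquad(\varphi(0)=0).
\end{equation}
In particular $\int u^2d\nu_n=\Lambda_n/2$.

The test function enters through $\hat f_k=\pi^{-1}\int_0^\pi f(1+c+2\sqrt c\cos t)\cos kt\,dt$ and
\[
\mu(f)=-\hat f_2+\sum_{k\ge2}\hat f_{2k},\qquad \sigma^2(f)=2\sum_{k\ge2}k\hat f_k^2 .
\]
The effect on $L_n(f)$ of one squared correlation of size $u\in[0,1]$ will turn out to be
\begin{equation}\label{h}
h_f(u)=\begin{cases}
2\sum_{k\ge1}\hat f_{2k}(u/c)^k,&u\le c,\\[3pt]
f(x_+)+f(x_-)-2\hat f_0-2\sum_{k\ge1}\hat f_{2k}(c/u)^k,&u>c,
\end{cases}
\end{equation}
where $x_\pm=1+c\pm(\sqrt u+c/\sqrt u)\in[0,2+2c]$. The two expressions agree at $u=c$. Put $\Psi_f(u)=h_f(u)-2\hat f_2u/c$. Since $\hat f_k=O(k^{-2})$, we have
\begin{equation}\label{cont}
|\mu(f)|+\sigma(f)+\sup_u\frac{|h_f(u)|}{u}+\sup_u\frac{|\Psi_f(u)|}{u^2}\le K\|f\|_{C^2[0,2+2c]}.
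\end{equation}
For Schott's statistic, $f(x)=x^2$, one finds $\mu=-c$, $\sigma^2=4c^2$, $h_f(u)=2u$ and $\Psi_f=0$.

Finally, let $\nu$ be a measure on $(0,1]$ with $\int u^2d\nu<\infty$. Let $\Pi$ be a Poisson process of intensity $\nu$, and let $\cN_2,\cN_3,\dots$ be standard normal variables, all independent. Define
\[
Z_\nu(f)=\sum_{k\ge2}\sqrt{2k}\,\hat f_k\,\cN_k+\int h_f\,d(\Pi-\nu).
\]
This is linear in $f$. With $\chi(x)=e^{\ii x}-1-\ii x$, its characteristic function is
\[
\E e^{\ii tZ_\nu(f)}=\exp\Big(-\frac{t^2\sigma^2(f)}2+\int\chi(th_f)\,d\nu\Big).
\]

\section{Asymptotic Theory and Two Applications}

\subsection{Asymptotic Theory}

For tight sequences, $A_n\approx A_n'$ means that the difference of the characteristic functions tends to zero pointwise. By linearity in $f$, the limit theorems below hold jointly for finitely many test functions.

\begin{thm}\label{main}
Let Assumption A hold and let $f\in\cF$.
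\begin{enumerate}
\item[(i)] $\Var L_n(f)\le K_\theta\|f\|_\theta^2\,s_n^2$. The order is attained, since $\Var L_n(x^2)\sim4c^2+2\Lambda_n$.
\item[(ii)] If $\delta_n\to0$, then $\Var L_n(f)=\sigma^2(f)+\int h_f^2\,d\nu_n+o(s_n^2)$ and
\[
\frac{L_n(f)-\E L_n(f)}{s_n}\approx\frac{Z_{\nu_n}(f)}{s_n}.
\]
If also $f\in C_c^\infty(\R)$, then $\E T_n(f)=\mu(f)+\int\Psi_f\,d\nu_n+o(s_n^2)$.
\item[(iii)] If $\Lambda_n\to\infty$, then
\[
\frac{L_n(f)-\E L_n(f)}{s_n}\approx\cN\Big(0,\frac{\Var L_n(f)}{s_n^2}\Big).
\]
\end{enumerate}
\end{thm}

Since $\Lambda_n=n\delta_n^2$, every sequence of models has a subsequence to which (ii) or (iii) applies. For bounded $\Lambda_n$ the centering is explicit and no growth condition on $f$ is needed.

\begin{thm}\label{iff}
Let Assumption A hold.
\begin{enumerate}
\item[(a)] If $\Lambda_n$ is bounded, then $T_n(f)\approx\mu(f)+\int\Psi_f\,d\nu_n+Z_{\nu_n}(f)$ for every $f\in C^\infty(\R)$.
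\item[(b)] The following statements are equivalent:
\begin{enumerate}
\item[(1)] $\Lambda_n\to0$;
\item[(2)] $\sum_{i\ne j}\E\rho_{ij}^4\to3c^2$;
\item[(3)] $T_n(x^2)\Rightarrow\cN(-c,4c^2)$;
\item[(4)] $T_n(f)\Rightarrow\cN(\mu(f),\sigma^2(f))$ for every Borel $f:\R\to\R$ that is $C^\infty$ near $I_c$.
\end{enumerate}
\end{enumerate}
\end{thm}

The next theorem normalizes by the true standard deviation, even when this is much smaller than $s_n$. It does not use exchangeability.

\begin{thm}\label{BE}
Let $r_1,\dots,r_p$ be independent real unit vectors with $\|\E r_ir_i^T\|\le K_0/p$, as is the case under Assumption A. Let $\bB$ be their Gram matrix, let $f\in C_c^\infty(\R)$ be real, and put $L=\tr f(\bB)$. If $\Var L>0$, then
\[
\sup_x\Big|\PP\Big(\frac{L-\E L}{\sqrt{\Var L}}\le x\Big)-\PP(\cN(0,1)\le x)\Big|\le K(\Var L)^{-1/5},
\]
where $K$ depends only on $f$ and $K_0$.
\end{thm}

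\begin{rmk}
For i.i.d.\ observations with bounded kurtoses, Chebyshev's inequality for the sample variance gives $q_i=O(1/n)$, so that $\Lambda_n=O(1/n)$. Theorem \ref{iff}(b) therefore contains the CLT of Gao et al.\ (2017) for real data. That the kurtosis drops out of their formulas was noted by Li, Pan, Xie and Zhou (2024). Ranks without ties also have $q_i=O(1/n)$, which gives the CLT for Spearman's matrix of Bao, Lin, Pan and Zhou (2015).
\end{rmk}

\subsection{Two Applications}

\subsubsection{Heavy-Tailed Populations}

Suppose that all $X_{ik}$ are independent copies of a fixed non-degenerate variable $\xi$, and write $\bar F(x)=\PP(|\xi|>x)$. For $\alpha\in[2,3]$ let $C_\alpha=\Gamma(2-\alpha/2)\Gamma(1+\alpha/2)$, and let $U_\alpha$ be the product of two independent $\mathrm{Beta}(2-\alpha/2,\alpha/2)$ variables.

\begin{cor}\label{iid}
\begin{enumerate}
\item[(a)] The statements in Theorem \ref{iff}(b) hold if and only if $x^3\bar F(x)\to0$.
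\item[(b)] Let $\Var\xi=1$ and $x^3\bar F(x)\to\tau\in(0,\infty)$. Then for $f\in C^\infty(\R)$,
\[
T_n(f)\Rightarrow\mu(f)+\int\Psi_f\,d\nu+Z_\nu(f),\qquad \nu(du)=\frac{9\pi^2c^2\tau^2}{32}\,\frac{\PP(U_3\in du)}{u^2}.
\]
The limit is not Gaussian unless $h_f\equiv0$.
\item[(c)] Let $\bar F$ be regularly varying with index $-\alpha$, where $2\le\alpha<3$, and let $\E\xi=0$. Choose $b_n\to\infty$ with $n\E[\xi^2;|\xi|\le b_n]\sim b_n^2$, and put $t_n=n^{3/2}\bar F(b_n)$. Then for $f\in\cF$,
\[
\frac{L_n(f)-\E L_n(f)}{t_n}\Rightarrow\cN\Big(0,\ \frac{c^2C_\alpha^2}2\,\E\frac{h_f(U_\alpha)^2}{U_\alpha^2}\Big).
\]
\item[(d)] Let $\xi$ be in the domain of attraction of a stable law of index $\alpha\in(0,2)$. Then for $f\in\cF$ the limit $v(f)=\lim n^{-1}\Var L_n(f)$ exists, and
\[
n^{-1/2}\big(L_n(f)-\E L_n(f)\big)\Rightarrow\cN(0,v(f)).
\]
Moreover, $v(f)>0$ for every polynomial of degree at least two.
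\end{enumerate}
\end{cor}

By (\ref{h}), $h_f\equiv0$ is possible only if $f(1+c+y)+f(1+c-y)$ is constant for $|y|\le2\sqrt c$.

Some of the work cited above concerns the uncentered matrix $\bB_n^u$, the Gram matrix of the vectors $y_i/\|y_i\|$. The following comparison transfers our limit laws to it.

\begin{prop}\label{unc}
Let $f\in C_c^\infty(\R)$. If $\E\xi=0$ and $\E\xi^2<\infty$, then
\[
\tr f(\bB_n^u)-p\int f\,dF_{p/n}=T_n(f)+o_P(1).
\]
If $\xi$ is symmetric, then $\tr f(\bB_n^u)=L_n(f)+O_P(1)$ without any moment condition.
\end{prop}

\subsubsection{Independence Test}

Chen, Pan and Wang (2026) studentize Schott's statistic by what is, in our notation, an estimate of $4c^2+2\Lambda_n$. Their conditions exclude the case of Corollary \ref{iid}(b), where a normal calibration fails. The Poisson term removes this exception. Let $\hat\nu_n$ be the measure obtained from (\ref{nu}) by dropping the expectation and the tilde. Let $\hat H_n$ be the distribution function of $Z_{\hat\nu_n}(x^2)$ given the data.

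\begin{cor}\label{test}
Under Assumption A, the p-value $1-\hat H_n\big(\tr\bB_n^2-p-p(p-1)/N\big)$ converges in distribution to the uniform law on $[0,1]$.
\end{cor}

The marginal laws may change with $n$, so the convergence is uniform over all of them.

\section{Conclusions}

For independent real variables with $p/n\to c\in(0,\infty)$, the parameter $\Lambda_n$ decides both the size and the type of the fluctuations of smooth linear spectral statistics. Some questions are left open. When $\delta_n\not\to0$ we give no closed formula for the variance, and when $\Lambda_n\to\infty$ we center at the exact mean. If $\Lambda_n\to\infty$, $\delta_n\to0$ and $h_f\equiv0$, the limit on the scale $s_n$ is degenerate. Theorem \ref{BE} still applies to such $f\in C_c^\infty$ if the variance diverges, but we do not determine its order. Complex data are not treated, and the smoothness assumptions are not optimized.

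\section{Appendix: Proofs of the main theorems}

We drop the index $n$ from $\delta_n,\Lambda_n,s_n,\nu_n$. The notation $x\ls y$ means $x\le Ky$ with $K$ independent of $n$, of the indices and of the laws of the $r_i$.

Matrices are regarded as operators on $\cH$ or its complexification, and are extended by zero on $\mathbf 1$ when we refer to their entries. Thus the identity $I$ has entries $1\{k=l\}-1/n$. Let
\[
P_i=r_ir_i^T,\qquad W=\sum_iP_i,\qquad W_j=W-P_j,\qquad W_{ij}=W-P_i-P_j .
\]
Then $L_n(f)=\tr f(W)+(p-N)f(0)$. An operator on $\cH$ that commutes with all coordinate permutations is scalar. Hence $\E P_i=I/N$, and \emph{the expectation of any function of a partial sum of the $P_i$ is a multiple of $I$.}

We write $\E_j$ for conditional expectation given $r_1,\dots,r_j$, and $\E_{r_i}$ for integration over $r_i$ alone. With $v_j=s^2/n+q_j\delta$ we have
\[
n^{-1}\le s^2/n\le v_j\ls\delta\le s/\sqrt n,\qquad \delta\ls1,\qquad \sum_jv_j\ls s^2 .
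\]
We use the Helffer--Sj\"ostrand formula in the following form. For $f\in C_c^\infty(\R)$ and any $l$, there is a compactly supported complex measure $\omega_f$ on $\mathbb C$ with density $O(|\Im z|^l)$ such that
\begin{equation}\label{HS}
f(x)=\int(x-z)^{-1}\omega_f(dz),\qquad x\in\R .
\end{equation}

\subsection{Lemmas}

\begin{lem}[Efron--Stein and Burkholder inequalities]\label{ES}
Let $Y$ be a bounded function of independent variables $r_i$, and let $\Delta_i=Y-Y^{(i)}$, where $Y^{(i)}$ does not depend on $r_i$. Then $\Var Y\le\sum_i\E|\Delta_i|^2$. If $\E_{r_i}|\Delta_i|^2\le b_i$ for constants $b_i$, then
\[
\E|Y-\E Y|^4\ls\Big(\sum_ib_i\Big)\sum_i\E|\Delta_i|^2+\sum_i\E|\Delta_i|^4 .
\]
\end{lem}

The second bound is Burkholder's (1973) inequality $\E|\sum d_i|^4\ls\E(\sum\E_{i-1}|d_i|^2)^2+\sum\E|d_i|^4$ for the martingale differences $d_i=(\E_i-\E_{i-1})\Delta_i$.

\begin{lem}[Heyde and Brown, 1970]\label{HB}
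Let $(D_j)$ be real martingale differences, $V=\sum\E_{j-1}D_j^2$ and $\E V=\sigma^2>0$. The Kolmogorov distance between $\sum D_j/\sigma$ and $\cN(0,1)$ is at most $K[\sigma^{-4}(\sum\E D_j^4+\Var V)]^{1/5}$, with an absolute constant $K$.
\end{lem}

Lemmas \ref{mart}--\ref{res} are proved in Section 6. The first is a version of the theorem of Brown and Eagleson (1971).

\begin{lem}\label{mart}
For each $n$ let $(D_j)$ be real martingale differences. Suppose that $\PP(\sum\E_{j-1}D_j^2>K)\to0$ for some $K$. Suppose also that $\max_j\E_{j-1}D_j^2\to0$ and $\sum\E_{j-1}\chi(D_j)-\psi_n\to0$ in probability, where the $\psi_n$ are constants. Then $\E\exp(\ii\sum D_j)-e^{\psi_n}\to0$.
\end{lem}

\begin{lem}\label{mom}
\begin{enumerate}
\item[(a)] For a deterministic vector $v\in\cH+\ii\cH$,
\[
\E|v^Tr_j|^4\ls n^{-2}\|v\|^4+n^{-1}q_j\|v\|_4^4\ls n^{-1}q_j\|v\|^4 .
\]
If $\|v\|\le1$, then $\E|v^Tr_j|^6\ls n^{-3}+n^{-1}q_j\|v\|_4^4$.
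\item[(b)] There are numbers $\beta_j=q_j/n+O(n^{-2})$ and $\beta_j'=(1-q_j)/n^2+O(n^{-3})$ such that, for complex symmetric operators $A,B$ on $\cH$ with trace zero,
\[
\E(r_j^TAr_j)(r_j^TBr_j)=2\beta_j'\tr AB+\beta_j\sum_kA_{kk}B_{kk}.
\]
\item[(c)] $\sum_{i\ne j}\E\rho_{ij}^4=3c^2+\Lambda+o(s^2)$. Uniformly over $\vartheta\in C^1[0,1]$ with $\vartheta(0)=0$ and $|\vartheta'(u)|\le Ku^2$,
\[
\sum_{i<j}\E\vartheta(\rho_{ij}^2)=\int\vartheta\,d\nu+o(s^2).
\]
\end{enumerate}
\end{lem}

\begin{lem}\label{var}
Uniformly for complex $\zeta$ with $\Re\zeta\le\theta$, where $\theta>0$ is fixed,
\[
\Var(r_j^Te^{\zeta W_j}r_j)\ls(1+|\zeta|)^4v_j,\qquad \Var\tr e^{\zeta W}\ls(1+|\zeta|)^{10}s^2 .
\]
\end{lem}

Let $\Omega=\{z:|\Im z|>4(1+c)\}$ and $f_z(x)=\log(1-x/z)$.

\begin{lem}\label{dense}
If $\|f\|_\theta<\infty$, then $f$ can be approximated in $\|\cdot\|_{\theta+1}$ by each of the following: functions in $C_c^\infty(\R)$; polynomials; linear combinations of $1$ and the $f_z$, $z\in\Omega$.
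\end{lem}

Let $G,G_j,G_{ij}$ be the resolvents of $W,W_j,W_{ij}$ at $z$, and put $\bar m=N^{-1}\E\tr G$. Let $m=m(z)$ be the Stieltjes transform of the companion law $c_nF_{c_n}+(1-c_n)1_{[0,\infty)}$. For $\Im z>0$ it is the unique solution in the upper half-plane of
\begin{equation}\label{MP}
1+zm=c_nw,\qquad w=\frac m{1+m}.
\end{equation}
Put
\[
g_j=r_j^TG_jr_j,\qquad g_{j|i}=r_j^TG_{ij}r_j,\qquad x_{ij}=(G_{ij}-mI)r_i,\qquad e_{ij}=r_j^Tx_{ij}.
\]

\begin{lem}\label{res}
\begin{enumerate}
\item[(a)] $N|\bar m-m|\ls|\Im z|^{-12}s^2$, uniformly on bounded subsets of $\mathbb C\setminus\R$.
\item[(b)] Fix $z\in\Omega$, and let $g$ be $g_j$ or $g_{j|i}$. Then
\[
\E|g-m|^2\ls v_j,\quad \E\big(|g-m|^2\mid r_j\big)\ls\delta,\quad \E\|x_{ij}\|_4^4\ls v_i,\quad \sum_{i\ne j}\E|e_{ij}|^6\ls\delta s^2 .
\]
\end{enumerate}
\end{lem}

\subsection{Proof of Theorem \ref{BE}}

Here matrices act on the space containing the $r_i$. For $A\ge0$ and a unit vector $x$, let $\Phi(A,x)=\tr f(A+xx^T)-\tr f(A)$, so that $|\Phi|\le\|f'\|_\infty$. Then $L-\E L=\sum D_j$ with $D_j=(\E_j-\E_{j-1})\Phi(W_j,r_j)$. The $D_j$ are bounded, so $\sum\E D_j^4\ls\Var L$. By Lemma \ref{HB} it suffices to prove
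\begin{equation}\label{self}
\Var V\ls\E V,\qquad V=\sum_j\E_{j-1}D_j^2 .
\end{equation}

Write $G_A=(A-z)^{-1}$ and $\eta=|\Im z|$. For unit vectors $x,y$ and $a,b\in[0,1]$, let $A_{ab}=A+axx^T+byy^T$. Formula (\ref{HS}) for $f'$, with $l=6$, gives
\[
\Phi(A+yy^T,x)-\Phi(A,x)=-\int_0^1\!\!\int_0^1\!\!\int(x^TG_{A_{ab}}y)^2\,\omega_{f'}(dz)\,da\,db .
\]
The resolvent identity gives $x^TG_{A+byy^T}y=x^TG_Ay\,(1-b\,y^TG_{A+byy^T}y)$ for real $b$, and similarly for $xx^T$. Hence any two of the numbers $|x^TG_{A_{ab}}y|$ differ by a factor of at most $(1+1/\eta)^2$. Define
\[
\cK_A(x,y)=\int|x^TG_Ay|^2(1+1/\eta)^4\,|\omega_{f'}|(dz).
\]
The second difference above is then bounded both by $\cK_A(x,y)$ and by $\cK_{A+yy^T}(x,y)$.

Let the superscript $[i]$ indicate that $r_i$ is replaced by an independent copy $r_i'$. This replacement changes $\Phi(W_j,r_j)$ by at most
\[
U_{ij}=\cK_{W_j}(r_j,r_i)+\cK_{W_{ij}}(r_j,r_i').
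\]
The hypothesis on $\E r_ir_i^T$ gives $\E_{r_j}U_{ij}\ls1/p$. Moreover,
\[
\sum_{i\ne j}|r_j^TG_jr_i|^2=r_j^TG_jW_jG_j^*r_j\le\eta^{-1}+|z|\eta^{-2},
\]
so that $\sum_{i\ne j}\E_{r_i'}U_{ij}\ls1$. Both bounds hold surely. For $i<j$, the quantity $d_{ij}=|D_j-D_j^{[i]}|$ is at most the average of $U_{ij}$ over $r_{j+1},\dots,r_p$ plus its average over $r_j,\dots,r_p$. Therefore
\[
\sum_{j>i}\E_{r_j}d_{ij}\ls1,\qquad \sum_{i<j}\E_{r_i'}d_{ij}\ls1 .
\]
The first bound and the Cauchy--Schwarz inequality give
\[
(V-V^{[i]})^2\le\Big(\sum_{j>i}\E_{r_j}d_{ij}|D_j+D_j^{[i]}|\Big)^2\ls\sum_{j>i}\E_{r_j}d_{ij}\big(D_j^2+(D_j^{[i]})^2\big).
\]
Exchanging $r_i$ and $r_i'$ shows that the two terms on the right have the same mean. By Lemma \ref{ES} and the second bound,
\[
\Var V\ls\sum_j\E\Big[D_j^2\sum_{i<j}\E_{r_i'}d_{ij}\Big]\ls\E V .
\]
This is (\ref{self}). \qed

\subsection{Proof of Theorem \ref{main}}

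\subsubsection{Parts (i) and (iii), and a reduction}

Extend $f$ to a $C^6$ function on $\R$ that vanishes on $(-\infty,-1]$ and has comparable norm. The $H^6(\R)$ norm of $e^{-(\theta+1)x}f(x)$ is $O(\|f\|_\theta)$. Hence
\[
f(x)=\int e^{(\theta+1+\ii t)x}\varphi(t)\,dt,\qquad \int(1+|t|)^5|\varphi(t)|\,dt\ls\|f\|_\theta .
\]
Lemma \ref{var} and Minkowski's inequality give the bound in (i). Since $\E(\rho_{ij}^2\mid r_j)=1/N$, the variables $\rho_{ij}^2$, $i<j$, are uncorrelated. By Lemma \ref{mom}(c),
\[
\Var L_n(x^2)=2\sum_{i\ne j}(\E\rho_{ij}^4-N^{-2})=4c^2+2\Lambda+o(s^2).
\]

By (i) and (\ref{cont}), the linear maps $f\mapsto(L_n(f)-\E L_n(f))/s$ and $f\mapsto Z_\nu(f)/s$ are bounded from $\|\cdot\|_{\theta+1}$ to $L^2$, uniformly in $n$. So the assertions on variances and distributions need only be proved on one of the classes in Lemma \ref{dense}.

For (iii), take $f\in C_c^\infty$ and pass to a subsequence on which $\Var L_n(f)/s^2$ converges. If the limit is zero, the claim is trivial. Otherwise the variance diverges and Theorem \ref{BE} applies.

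From now on $\delta\to0$. We prove the first assertion of (ii) for real-valued linear combinations of the $f_z$, $z\in\Omega$.

We first evaluate the functionals of Section 2 at $f_z$. Temporarily replace $c_n$ by $c$ in (\ref{MP}), and set $\zeta=-\sqrt c\,w$. Then $z=1+c+\sqrt c(\zeta+\zeta^{-1})$ and $|\zeta|<\min(1,\sqrt c)$. For $x=1+c+\sqrt c(t+t^{-1})$ we have $z-x=\sqrt c\,\zeta^{-1}(1-\zeta t)(1-\zeta/t)$. Taking logarithms shows that $f_z$ has coefficients $\hat f_k=-\zeta^k/k$ for $k\ge1$. The resulting Laurent series in $t$ also converges at $t=\pm\sqrt{u/c}$ for $c<u\le1$. Hence, in both cases of (\ref{h}),
\begin{equation}\label{fz}
h_{f_z}(u)=\log(1-w^2u),\qquad \mu(f_z)=cw^2+\tfrac12\log(1-cw^2).
\end{equation}
The bilinear form associated with $\sigma^2$ takes the value $2\sum_{k\ge2}(cw_1w_2)^k/k$ at $(f_{z_1},f_{z_2})$. Below, $w$ is again computed with $c_n$. This changes $h_{f_z}(u)$ by $o(1)u$ and $\Psi_{f_z}(u)$ by $o(1)u^2$, which does not affect the conclusions.

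\subsubsection{Part (ii)}

For $z\in\Omega$, all resolvents have norm at most $1/4$, and $|m|\le1/4$. Since $\tr f_z(W)-\tr f_z(W_j)=\log(1+g_j)$, we have
\[
L_n(f_z)-\E L_n(f_z)=\sum_jD_j,\qquad D_j=(\E_j-\E_{j-1})\log(1+g_j).
\]
The linear part of $D_j$ is $M_j=(\E_j-\E_{j-1})g_j/(1+m)$. Put
\[
\kappa=\frac{m^2}{1+m},\qquad \ell=-w^2,\qquad \Psi(u)=\log(1-w^2u)-\ell u .
\]
Call an array $(R_j)_{j\le p}$ \emph{null} if $\sum\E|R_j|^2=o(s^2)$. Call it \emph{small} if $\sum\E|R_j|^2\ls s^2$ and $\sum\E|R_j|^4=o(s^2)$. Both properties are preserved by finite sums and by conditional expectations.

\medskip\noindent\textbf{Step 1: Separation of the collisions.}
Let $\eps=\delta^{1/8}$ and $u_{ij}=\rho_{ij}^21\{\rho_{ij}^2>\eps\}$. We claim that
\begin{align}
&g_j-m+\kappa\sum_{i\ne j}u_{ij}\quad\text{and}\quad M_j-\ell\sum_{i<j}u_{ij}\quad\text{are small},\label{small}\\
&D_j-M_j-\sum_{i<j}\Psi(u_{ij})\quad\text{is null}.\label{null}
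\end{align}

Put $\pi_j=\sum_{i\ne j}\E(\rho_{ij}^4\mid r_j)$. By Lemma \ref{mom}, $\pi_j\ls\delta$ and $\sum\E\pi_j\ls s^2$. Given $r_j$, the $\rho_{ij}$ with $i\ne j$ are independent. So the number $n_j$ of nonzero $u_{ij}$, $i\ne j$, satisfies
\begin{equation}\label{two}
\sum_j\E n_j(n_j-1)\le\sum_j\E(\pi_j/\eps^2)^2=o(s^2),\qquad\text{whence}\quad \sum_j\E\Big(\sum_{i\ne j}u_{ij}\Big)^2\ls s^2 .
\end{equation}
Next, whether the sum runs over $i<j$ or over $i\ne j$,
\begin{equation}\label{trunc}
\sum_i(\rho_{ij}^2-N^{-1}-u_{ij})\quad\text{is small}.
\end{equation}
Indeed, given $r_j$, its mean is at most $\pi_j/\eps$ in modulus, its variance is at most $\pi_j$, and its fourth central moment is $O(\pi_j^2+\eps^2\pi_j)$.

Introduce the bounded variables
\[
\gamma_{ij}=|\rho_{ij}|+|e_{ij}|,\qquad \lambda_{ij}=|e_{ij}|+|g_{i|j}-m|+|g_{j|i}-m| .
\]
Lemmas \ref{mom} and \ref{res} give
\begin{equation}\label{gam}
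\E_{r_i}\gamma_{ij}^4\ls\frac{q_i}n,\qquad \sum_{i\ne j}\E\gamma_{ij}^4\ls s^2,\qquad \sum_{i\ne j}\E\gamma_{ij}^4\lambda_{ij}^2=o(s^2).
\end{equation}
To see the last estimate, note that $\sum\E\gamma_{ij}^4|e_{ij}|^2\le(\sum\E\gamma_{ij}^6)^{2/3}(\sum\E|e_{ij}|^6)^{1/3}\ls\delta^{1/3}s^2$. Also $g_{j|i}$ does not depend on $r_i$, so $\sum\E\gamma_{ij}^4|g_{j|i}-m|^2\ls\sum q_iv_j/n\ls\delta s^2$. The term with $g_{i|j}$ is symmetric.

The rank-one update of the resolvent gives
\begin{equation}\label{Del}
\Delta_{ij}:=g_{j|i}-g_j=\frac{(m\rho_{ij}+e_{ij})^2}{1+g_{i|j}},\qquad |\Delta_{ij}|\ls\gamma_{ij}^2,\qquad |\Delta_{ij}-\kappa\rho_{ij}^2|\ls\gamma_{ij}\lambda_{ij}.
\end{equation}
Let $Y_j=g_j+\kappa\sum_{i\ne j}\rho_{ij}^2$. Its conditional mean given $r_j$ is constant, and deleting $r_i$ changes it by $\Delta_{ij}-\kappa\rho_{ij}^2$. Apply Lemma \ref{ES} given $r_j$, with $b_i=Kq_i/n$. By (\ref{gam}) we obtain $\sum\Var Y_j\ls s^2$ and
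\[
\sum_j\E|Y_j-\E Y_j|^4\ls\delta s^2+\sum_{i\ne j}\E\gamma_{ij}^4\lambda_{ij}^4=o(s^2).
\]
So $Y_j-\E Y_j$ is small. The array $\E g_j-m=O(s^2/n)$ is small as well. Now (\ref{small}) follows from (\ref{trunc}) and the identities
\begin{align*}
g_j-\E g_j&=Y_j-\E Y_j-\kappa\sum_{i\ne j}(\rho_{ij}^2-N^{-1}),\\
M_j&=\frac{(\E_j-\E_{j-1})Y_j}{1+m}+\ell\sum_{i<j}(\rho_{ij}^2-N^{-1}).
\end{align*}

For (\ref{null}), let $\phi(g)=\log(1+g)-g/(1+m)$. Then $\phi'(m)=0$ and $\Psi(u)=\phi(m-\kappa u)-\phi(m)$. All arguments of $\phi$ below lie in the disc $|g|\le1/3$. Put
\[
\Theta_j=\phi(g_j)-\phi(m)-\sum_{i\ne j}\Psi(u_{ij}).
\]
Deleting $r_i$ changes $\Theta_j$ by $|\phi(g_{j|i}-\Delta_{ij})-\phi(g_{j|i})-\Psi(u_{ij})|$ in modulus. In this expression replace successively $g_{j|i}$ by $m$, $\Delta_{ij}$ by $\kappa\rho_{ij}^2$, and $u_{ij}$ by $\rho_{ij}^2$. The result is zero. By (\ref{Del}) the three errors are $O(\gamma_{ij}^2\lambda_{ij})$, $O(\gamma_{ij}^3\lambda_{ij})$ and $O(\eps\rho_{ij}^2)$. Hence $\sum\E\Var(\Theta_j\mid r_j)=o(s^2)$ by Lemma \ref{ES} and (\ref{gam}). Furthermore,
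\[
|\E(\Theta_j\mid r_j)|\ls\E(|g_j-m|^2\mid r_j)+\pi_j .
\]
The right side is $O(\delta)$, and its expectations sum to $O(s^2)$. Thus $\Theta_j$ is null.

The array in (\ref{null}) equals
\[
(\E_j-\E_{j-1})\Theta_j+(\E_j-\E_{j-1})\sum_{i>j}\Psi(u_{ij})-\E_{j-1}\sum_{i<j}\Psi(u_{ij}).
\]
The second term is $O(\pi_j+\E\pi_j)$, which is null. By Lemma \ref{mom}(a), the third is $O(n^{-1}+n^{-1}q_j\sum_iQ_i)$. Its second moment is $O(n^{-2}+q_j\delta^2)$, and these sum to $O(n^{-1}+\delta\Lambda)$. This proves (\ref{null}).

\medskip\noindent\textbf{Step 2: The linear part.}
Let the subscripts $1,2$ refer to points $z_1,z_2\in\Omega$. We show that, with an error in $L^1$,
\begin{equation}\label{QV}
\sum_j\E_{j-1}M_j(z_1)M_j(z_2)=2\sum_{k\ge2}\frac{(cw_1w_2)^k}k+\ell_1\ell_2\int u^2d\nu+o(s^2).
\end{equation}
Write $A^\circ=A-(\tr A/N)I$, $A_j=\E_{j-1}G_j(z_1)$ and $B_j=\E_{j-1}G_j(z_2)$. Then $M_j(z_1)=r_j^TA_j^\circ r_j/(1+m_1)$. By Lemma \ref{mom}(b), the left side of (\ref{QV}) is
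\begin{equation}\label{split}
\frac1{(1+m_1)(1+m_2)}\sum_j\Big(2\beta_j'\tr A_j^\circ B_j^\circ+\beta_j\sum_k(A_j^\circ)_{kk}(B_j^\circ)_{kk}\Big).
\end{equation}

Consider the traces first. Let $G'$ be $G_j(z_2)$ with $r_{j+1},\dots,r_p$ replaced by independent copies, and put $T=N^{-1}\E\tr G_j(z_1)G'$. Each vector changes this trace by $O(1)$. So Lemma \ref{ES} gives $N^{-1}\tr A_jB_j=T+O(n^{-1/2})$ in $L^2$. We have
\[
\tr G'+z_1\tr G_j(z_1)G'=\sum_{i\ne j}r_i^TG_j(z_1)G'r_i .
\]
Remove $r_i$ from the first resolvent by $r_i^TG_j=r_i^TG_{ij}/(1+g_{i|j})$, and from $G'$ as well if $i<j$. By Lemma \ref{res}(b), the $i$th term has mean $T/(1+m_1)+o(1)$ for $i>j$, and $T/((1+m_1)(1+m_2))+o(1)$ for $i<j$. With $\tau_j=j/N$ this gives, uniformly in $j$,
\[
m_2+z_1T=T\,\frac{c_n-\tau_jw_2}{1+m_1}+o(1).
\]
By (\ref{MP}), it follows that $T=m_1m_2/(1-\tau_jw_1w_2)+o(1)$. Also $N^{-2}\tr A_j\tr B_j=m_1m_2+o(1)$ in $L^1$. Since $\delta\to0$, the traces contribute to (\ref{split}) the amount
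\[
2w_1w_2\int_0^c\Big(\frac1{1-\tau w_1w_2}-1\Big)d\tau+o(1)=2\sum_{k\ge2}\frac{(cw_1w_2)^k}k+o(1).
\]

For the diagonal terms, fix $j$ and put $Z_k=(G_j)_{kk}+\kappa\sum_{i\ne j}r_{ik}^2$. With $x=x_{ij}$, deleting $r_i$ changes $Z_k$ by
\[
\Big|\frac{(mr_{ik}+x_k)^2}{1+g_{i|j}}-\kappa r_{ik}^2\Big|\ls|x_k|^2+|x_kr_{ik}|+r_{ik}^2|g_{i|j}-m| .
\]
Lemmas \ref{ES} and \ref{res}(b) yield
\[
\sum_k\Var Z_k\ls\sum_i\big(v_i+\sqrt{q_iv_i}+q_i\delta\big)\ls s\sqrt{n\delta}\le s^2\delta^{-1/2}.
\]
Let $d_i=(r_{ik}^2-1/n)_{k\le n}\in\cH$ and $t_j=\sum_{i<j}d_i$. The vector $\mathrm{diag}(A_j^\circ)+\kappa_1t_j$ is the projection of $(\E_{j-1}Z_k-\E Z_k)_k$ on $\cH$. Its mean square norm is therefore $O(s^2\delta^{-1/2})$. The same holds for $B_j$. Also $\E\|t_j\|^2\le n\delta\le s^2/\delta$ and $\sum|\beta_j|\ls\delta$. By the Cauchy--Schwarz inequality, the diagonal terms contribute
\[
\ell_1\ell_2\sum_j\frac{q_j}n\|t_j\|^2+O(\delta^{1/4}s^2)\quad\text{in }L^1 .
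\]
The $d_i$ are independent and centered, with $\|d_i\|^2=Q_i-1/n$ and $\E d_id_i^T=(q_i-1/n)I/N$. So $\|t_j\|^2$ has mean $\sum_{i<j}(q_i-1/n)$ and variance $O(n\delta)$. The last sum is thus $\Lambda/2+O(\delta+\sqrt{\delta\Lambda})$ in $L^1$. This proves (\ref{QV}).

\medskip\noindent\textbf{Step 3: The limit law.}
Let $f$ be a real-valued linear combination of the $f_z$. Define $D_j,M_j,\ell,\Psi$ by linearity, and put $h(u)=\ell u+\Psi(u)$. Let $\Xi(x,y)$ be either of the functions
\[
s^2\chi\Big(\frac{x+y}s\Big)+\frac{x^2}2,\qquad -\frac{(x+y)^2}2+\frac{x^2}2 .
\]
Since $s\ge1$, in both cases $\Xi(0,0)=0$ and
\begin{equation}\label{Xi}
|\partial_y\Xi|\le|x|+|y|,\qquad |\partial_x\Xi|\le|y|+2\min(|x|,x^2).
\end{equation}
Put $\vartheta(u)=\Xi(\ell u,\Psi(u))$, so that $|\vartheta'(u)|\ls u^2$. We claim that
\begin{equation}\label{jump}
\sum_j\E_{j-1}\Xi(M_j,D_j-M_j)=\int\vartheta\,d\nu+o(s^2)\quad\text{in }L^1 .
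\end{equation}
Let $a_j=\ell\sum_{i<j}u_{ij}$ and $b_j=\sum_{i<j}\Psi(u_{ij})$. We make four replacements, each with total error $o(s^2)$ in $L^1$.
\begin{enumerate}
\item Replace $D_j-M_j$ by $b_j$. This is justified by (\ref{null}), (\ref{Xi}) and the Cauchy--Schwarz inequality, since $\sum\E(M_j^2+b_j^2)\ls s^2$.
\item Replace $M_j$ by $a_j$. With $R_j=M_j-a_j$ and $H_j=|b_j|+\min(|a_j|,a_j^2)$, the error is $O(|R_j|H_j+|R_j|^3)$. By (\ref{two}), $\sum\E H_j$ and $\sum\E H_j^2$ are $O(s^2)$, and hence so is $\sum\E H_j^{4/3}$. As $R_j$ is small, H\"older's inequality gives the bound.
\item Replace $\Xi(a_j,b_j)$ by $\sum_{i<j}\vartheta(u_{ij})$. The two agree if $n_j\le1$, and otherwise differ by $O(n_j^2)$. So (\ref{two}) applies.
\item Replace $u_{ij}$ by $\rho_{ij}^2$. The cost is $O(\eps s^2)$.
\end{enumerate}
What remains is $\sum_i\sum_{j>i}\E(\vartheta(\rho_{ij}^2)\mid r_i)$. The terms of the outer sum are independent and $O(\pi_i)$, so its variance is $O(\delta s^2)$. Its mean is given by Lemma \ref{mom}(c). This proves (\ref{jump}).

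By (\ref{QV}), $\sum\E_{j-1}M_j^2=\sigma^2(f)+\ell^2\int u^2d\nu+o(s^2)$. Combining this with the two cases of (\ref{jump}), we get, in $L^1$,
\begin{align*}
\sum_j\E_{j-1}D_j^2&=\sigma^2(f)+\int h^2d\nu+o(s^2),\\
\sum_j\E_{j-1}\chi(D_j/s)&=-\frac{\sigma^2(f)}{2s^2}+\int\chi(h/s)\,d\nu+o(1).
\end{align*}
The first line gives the variance formula and the first hypothesis of Lemma \ref{mart} for $D_j/s$.

It remains to check that $\max_j\E_{j-1}D_j^2\to0$ in probability. Replacing $r_i$ by a unit vector $r_i'$ changes $g_j$ by $O(|r_j^TG_{ij}r_i|^2+|r_j^TG_{ij}r_i'|^2)$, whose average over $r_j$ is $O(1/n)$. As $D_j$ is bounded, $\E_{j-1}D_j^2$ changes by $O(1/n)$. The bounded differences inequality gives
\[
\PP(\E_{j-1}D_j^2>\E D_j^2+t)\le e^{-nt^2/K}.
\]
Since $\E D_j^2\ls\delta$, a union bound completes the check. Lemma \ref{mart}, applied to each real multiple of $f$, now gives the limit law in (ii).

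\medskip\noindent\textbf{Step 4: The mean.}
Fix $z\in\Omega$. From $WG=I+zG$ we get $N(1+z\bar m)=\sum_j\E[g_j/(1+g_j)]$. Subtracting (\ref{MP}) gives
\begin{equation}\label{mean}
Nz(\bar m-m)=\frac1{(1+m)^2}\sum_j\Big(\E g_j-m-\E\frac{(g_j-m)^2}{1+g_j}\Big).
\end{equation}
By Lemma \ref{res}(a) and Cauchy's estimate, $N^{-1}\E\tr G_j^2=m'+o(1)$. Hence
\[
N(\E g_j-\bar m)=\E\frac{r_j^TG_j^2r_j}{1+g_j}=\frac{m'}{1+m}+o(1).
\]
Next, $g_j-m=r_j^TG_j^\circ r_j+(N^{-1}\tr G_j-m)$. The bracket is $O(s^2/n)$ in $L^2$ by part (i) and Lemma \ref{res}(a), so it is null. Apply Lemma \ref{mom}(b) to the first term. The trace term is evaluated by $N^{-1}\E\tr(G_j^\circ)^2=m'-m^2+o(1)$. The diagonal term is evaluated as in Step 2, without the conditional expectation and with $t_j=\sum_{i\ne j}d_i$. The result is
\[
\sum_j\E(g_j-m)^2=2c(m'-m^2)+2\kappa^2\int u^2d\nu+o(s^2).
\]
Write $x^2/(1+m+x)=x^2/(1+m)+\varpi(x)$, so that $\varpi'(x)=O(|x|^2)$ for $|m+x|\le1/3$. Let $R_j$ now be the first array in (\ref{small}). Treating $n_j\le1$ and $n_j\ge2$ separately, we find
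\[
\Big|\varpi(g_j-m)-\sum_{i\ne j}\varpi(-\kappa u_{ij})\Big|\ls|R_j|\Big(|g_j-m|^2+\max_{i\ne j}u_{ij}^2\Big)+n_j(n_j-1).
\]
The bracket is bounded, and its expectations sum to $O(s^2)$. By H\"older's inequality and (\ref{two}), the expectations of the right side sum to $o(s^2)$. With Lemma \ref{mom}(c) we obtain
\[
\sum_j\E\frac{(g_j-m)^2}{1+g_j}=\frac{2c(m'-m^2)}{1+m}+2\int\frac{\kappa^2u^2}{1+m-\kappa u}\,d\nu+o(s^2).
\]
Differentiating (\ref{MP}) gives $z-c_n(1+m)^{-2}=-m/m'$, $m'=m^2/(1-c_nw^2)$ and $w'/w=m'/(m(1+m))$. Substitution in (\ref{mean}) yields
\[
N(\bar m-m)=\frac{cww'(2cw^2-1)}{1-cw^2}+\int\frac{2w'w^3u^2}{1-w^2u}\,d\nu+o(s^2).
\]
The left side is $\E T_n((x-z)^{-1})$, and $(x-z)^{-1}=-\partial_zf_z(x)-1/z$. By (\ref{fz}), this is the asserted formula for the test function $(x-z)^{-1}$.

Divide the error in this formula by $s^2$. As a function of $z\in\mathbb C\setminus\R$ it is analytic. By Lemma \ref{res}(a) and (\ref{cont}), it is $O(|\Im z|^{-12})$ on bounded sets. It tends to zero on $\Omega$, and hence everywhere by Vitali's theorem. Formula (\ref{HS}) with $l=12$ and dominated convergence extend the result to $f\in C_c^\infty(\R)$. \qed

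\subsection{Proof of Theorem \ref{iff}}

For $f\in C_c^\infty$, part (a) is Theorem \ref{main}(ii). Take $\psi\in C_c^\infty$ with $0\le\psi\le1$ and $\psi=1$ near $[0,2+2c]$. Then $\mu(\psi)$, $\sigma(\psi)$ and $h_\psi$ vanish, so $\tr\psi(\bB_n)-p\to0$ in probability. With probability tending to one, all eigenvalues therefore lie in the support of $\psi$. Any smooth $f$ may then be cut off outside this support, which proves (a).

In (b), statements (1) and (2) are equivalent by Lemma \ref{mom}(c), and (4) implies (3).

Assume (1). Then the Poisson terms are negligible, and (4) holds for $f\in C_c^\infty$. For general $f$, take $0\le\psi\le1$ equal to one near $I_c$ and supported where $f$ is smooth, with $\psi=0$ near the origin if $c\ne1$. Then $T_n(\psi)\to0$ in probability. If $c=1$, we conclude as in (a). If $c\ne1$, then $\tr\psi(\bB_n)-\min(p,N)\to0$, while $\bB_n$ has rank at most $\min(p,N)$. So with probability tending to one there are exactly $\min(p,N)$ nonzero eigenvalues, all in the support of $\psi$. The value $f(0)$ then cancels from $T_n(f)$, and (4) follows by cutting off $f$.

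Finally assume (3), and note that $\E T_n(x^2)=-c_n$. Along a subsequence with $\Lambda_n\to\infty$, Theorem \ref{main}(i) and (iii) show that $T_n(x^2)$ is not tight. So $\Lambda_n$ is bounded. Then $Z_{\nu_n}(x^2)$ has bounded fourth moments and converges in law to $\cN(0,4c^2)$. Its variance $4c^2+2\Lambda_n$ must therefore tend to $4c^2$, which is (1). \qed

\subsection{Proofs for the applications}

\begin{proof}[Proof of Corollary \ref{iid}]
Constants may now depend on the law of $\xi$. Write $X_k=X_{1k}$, $S=\sum(X_k-\bar X)^2$ and $q=q_1=n\E r_{11}^4$, so that $\Lambda_n\sim c^2nq^2$. Since $S\ge\sum_{k\le n/2}(X_{2k}-X_{2k-1})^2/2$, there is $\eps_0>0$ such that $\PP(S<\eps_0n)$ is exponentially small.

(a) We have $\sum(X_k-\bar X)^4\le16\sum X_k^4$ and $Q_1\le1$. Up to an exponentially small term, this gives
\begin{equation}\label{qup}
q\ls n\E\min(1,\xi^4/n^2)=\frac4n\int_0^{\sqrt n}x^3\bar F(x)\,dx .
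\end{equation}
So $x^3\bar F(x)\to0$ implies $q=o(n^{-1/2})$, that is, $\Lambda_n\to0$.

Conversely, let $J(b)=\E\min(\xi^2,b^2)$ and $n=n(b)=\lfloor b^2/(2J(b))\rfloor$, which tends to infinity with $b$. Then $\PP(\sum_{k=2}^nX_k^2\ge b^2)\le nJ(b)/b^2\le1/2$. If $|X_1|>b$, $\sum_{k\ge2}X_k^2<b^2$ and $n\ge8$, then $r_{11}^2\ge1/8$. Hence $q\ge n\bar F(b)/128$.

If $\Lambda_n\to0$, it follows that $\bar F(b)=o(n(b)^{-3/2})$. Then $bJ'(b)/J(b)=2b^2\bar F(b)/J(b)\to0$, so $J(b)=b^{o(1)}$ and $\bar F(b)\le b^{-3+o(1)}$. Thus $J$ is bounded, $n(b)$ is of order $b^2$, and $\bar F(b)=o(b^{-3})$.

(b), (c) In case (b) we may take $\E\xi=0$, $\alpha=3$ and $b_n=\sqrt n$, so that $t_n\to\tau$. We use standard facts on regular variation (Bingham, Goldie and Teugels, 1987). The sequence $b_n$ is regularly varying with index $1/2$, $n\bar F(b_n)\to0$, and $b_n^{-2}\sum X_k^2\to1$ in probability.

Let $\bar X'$ and $S'$ be the mean and the centered sum of squares of $X_2,\dots,X_n$. Then
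\[
r_{11}^2=\frac Nn\cdot\frac{(X_1-\bar X')^2}{(X_1-\bar X')^2+nS'/N}.
\]
Here $\bar X'\to0$ and $S'/b_n^2\to1$ in probability, and both are independent of $X_1$. For $k\ge2$ and $a>0$, regular variation gives
\[
\frac{\E[r_{11}^{2k};|X_1|>ab_n]}{\bar F(b_n)}\to\int_a^\infty\Big(\frac{y^2}{1+y^2}\Big)^k\alpha y^{-\alpha-1}dy .
\]
As $a\to0$, the integral tends to $C_\alpha$ times the $(k-2)$th moment of $\mathrm{Beta}(2-\alpha/2,\alpha/2)$.

On the event $|X_1|\le ab_n$ we use
\[
r_{11}^4\ls1\{S'<\eps_0N\}+\min(1,\bar X'^4/n^2)+X_1^4S'^{-2}1\{S'\ge\eps_0N\}.
\]
By the von Bahr--Esseen inequality, the second term has mean at most $n^{-0.9}\E|\bar X'|^{1.8}\ls n^{-1.7}=o(\bar F(b_n))$. For the third, split the sample into $l\le\sqrt n$ nearly equal blocks. By Potter's bound, the centered sum of squares of each block exceeds $b_n^2/(Kl^2)$ with probability at least $1/2$. Hence $\PP(S'\le b_n^2/(Kl^2))\le2^{-l}$, and so $\E[S'^{-2};S'\ge\eps_0N]\ls b_n^{-4}$. Karamata's theorem now gives
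\[
\limsup_n\E[r_{11}^4;|X_1|\le ab_n]/\bar F(b_n)\ls a^{4-\alpha}.
\]
Letting $a\to0$, we conclude that $\delta_n\to0$ and that
\[
\int u^kd\nu_n=\frac{p^2n}2(\E r_{11}^{2k})^2\sim\frac{(cC_\alpha t_n)^2}2\,\E U_\alpha^{k-2},\qquad k\ge2 .
\]
Thus $t_n^{-2}u^2\nu_n(du)$ converges weakly on $[0,1]$ to $c^2C_\alpha^2/2$ times the law of $U_\alpha$. The functions $h_f(u)/u$ and $\Psi_f(u)/u^2$ extend continuously to $[0,1]$, and $C_3=3\pi/4$. So (b) follows from Theorem \ref{iff}(a). Its last assertion holds because $U_3$ has support $[0,1]$. In case (c), $t_n\to\infty$ and Theorem \ref{main}(ii) applies.

(d) Take $b_n$ with $n\bar F(b_n)\to1$. The sums $b_n^{-l}\sum_kX_k^l$, $l\ge2$, converge jointly in law to $\sum_j(\epsilon_j\Gamma_j^{-1/\alpha})^l$. Here the $\Gamma_j$ are the points of a unit Poisson process on $(0,\infty)$ and the $\epsilon_j$ are independent i.i.d.\ signs (LePage, Woodroofe and Zinn, 1981). Also $n\bar X^2=o_P(b_n^2)$, by the law of large numbers if $\alpha>1$ and by the Marcinkiewicz--Zygmund law otherwise. Hence the power sums $S_l(r_1)=\sum_kr_{1k}^l\in[-1,1]$ converge jointly in law. The limit of $S_4(r_1)$ has positive mass in every neighbourhood of $1$. In particular $\Lambda_n/n$ has a positive limit, and Theorem \ref{main}(iii) applies.

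By Theorem \ref{main}(i) and Lemma \ref{dense}, it suffices to prove that $v(f)$ exists for polynomials. Expand the traces in the coordinates $r_{ik}$, group the terms by the coincidences among their indices, and use (\ref{exch}) below. This writes $\Var L_n(f)$ as a polynomial in $p/n$ and $\mathbf y_n$ whose coefficients are rational functions of $n$. Here $\mathbf y_n$ is a finite list of expectations of monomials in the $S_l(r_1)$, $l\ge3$. Consequently there are fixed polynomials $\mathcal P_0,\dots,\mathcal P_k$ such that, for i.i.d.\ exchangeable unit vectors in $\cH$ with any law and for bounded $p/n$,
\[
n^{-1}\Var L_n(f)=\sum_{l=0}^kn^l\mathcal P_l(p/n,\mathbf y_n)+O(1/n).
\]
Fix one such model of size $(p_0,n_0)$. Pad its vector with zeros to length $tn_0$, permute the coordinates at random, and take $tp_0$ independent copies. This leaves $p/n$ and $\mathbf y$ unchanged. As $t\to\infty$, the left side stays bounded by Theorem \ref{main}(i). Hence $\mathcal P_l(p_0/n_0,\mathbf y_{n_0})=0$ for all $l\ge1$. Only $\mathcal P_0$ remains, and $\mathcal P_0(p/n,\mathbf y_n)$ converges.

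Finally, let $f$ be monic of degree $d\ge2$. The component of $L_n(f)$ indexed by $\{1,\dots,d\}$ in its Hoeffding decomposition is
\[
H=\sum_\pi\tr\prod_{i=1}^d(P_{\pi(i)}-I/N),
\]
summed over the permutations of $\{1,\dots,d\}$. By orthogonality, $\Var L_n(f)\ge\binom pd\E H^2$. Fix a small $a>0$, and note that $\max_kr_{1k}^2\ge S_4(r_1)$. So with probability at least $n^{1-d}/K$ there is a $k$ with $r_{ik}^2>1-a$ for all $i\le d$. On this event $H\ge1$ for large $n$. Hence $v(f)>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{unc}]
We may ignore constant rows, which are exponentially unlikely. Let $a_i=\mathbf 1^Ty_i/(\sqrt n\|y_i\|)$ and $D=\mathrm{diag}(\sqrt{1-a_i^2})$. Then $\bB_n^u=D\bB_nD+aa^T$. The matrix $D\bB_nD$ has the same nonzero eigenvalues as $W-E$, where $E=\sum a_i^2P_i$. Hence
\begin{equation}\label{lip}
|\tr f(\bB_n^u)-L_n(f)|\le2\|f'\|_\infty\|a\|^2 .
\end{equation}
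For symmetric $\xi$ we have $\E a_i^2\le1/n$, which proves the second assertion.

Now let $\E\xi=0$ and $\E\xi^2<\infty$. Then $na_1^2\Rightarrow\chi_1^2$. These variables are uniformly integrable, because they are $O((\sum X_k)^2/n)$ outside an exponentially unlikely event. So $\|a\|^2\to c$ and $\max|a_i|\to0$ in probability. By (\ref{qup}), also $n^{-1}\sum Q_i\to0$ in probability. Condition on the unordered values in each row. Then $a$ is deterministic and Assumption A holds. Passing to subsequences, we may assume that the three limits hold.

Fix $z\in\Omega$. Since $\E\tr E^2\to0$ and $r_i^TGr_i=g_i/(1+g_i)$,
\[
\tr f_z(W-E)-\tr f_z(W)=-\tr GE+O(\tr E^2)=-cw+o_P(1).
\]
Adding $aa^T$ contributes $\log(1+a^T(D\bB_nD-z)^{-1}a)$. Since $(D\bB_nD-z)^{-1}=D^{-1}(\bB_n-zD^{-2})^{-1}D^{-1}$, the quadratic form equals
\[
a^T(\bB_n-z)^{-1}a+o(1)=(v^TGv-c)/z+o(1),\qquad v=\sum a_ir_i .
\]
Put $v_{(j)}=v-a_jr_j$ and $\tau_j=r_j^TG_jv_{(j)}$. The rank-one update gives
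\[
v^TGv=\sum_j\frac{a_j^2g_j+a_j\tau_j}{1+g_j},\qquad v^TGv-v_{(j)}^TG_jv_{(j)}=\frac{a_j^2g_j+2a_j\tau_j-\tau_j^2}{1+g_j}.
\]
The $\rho_{ij}$, $i<j$, are centered and uncorrelated, so $\E\|v_{(j)}\|^4\ls1$. Hence $\E\tau_j=0$, $\E|\tau_j|^2\ls1/n$ and $\E|\tau_j|^4\ls q_j/n$. By Lemma \ref{res}(b), $|\E[\tau_j/(1+g_j)]|\ls\sqrt{\delta/n}$. The first identity now gives $\E v^TGv=cw+o(1)$. The second, with Lemma \ref{ES}, gives $\Var(v^TGv)\to0$.

Thus $\tr f_z(\bB_n^u)-L_n(f_z)$ converges in probability to a constant that does not depend on the law of $\xi$. The derivatives $f_z'(x)=(x-z)^{-1}$ span a dense subspace of $C_0[0,\infty)$. By (\ref{lip}), the same conclusion holds for $f\in C_c^\infty$. So the two statistics in the proposition differ by $o_P(1)$ plus a deterministic sequence that is the same for all $\xi$. For Gaussian $\xi$, the matrix $\bB_n^u$ has the law of Pearson's matrix for $n+1$ observations. By Theorem \ref{iff} both statistics then have the same limit law, so the sequence tends to zero.
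\end{proof}

\begin{proof}[Proof of Corollary \ref{test}]
Given the unordered coordinates of each $r_i$, Assumption A holds with collision measure $\hat\nu_n$, and $\tr\bB_n^2$ has mean $p+p(p-1)/N$. It suffices to show that the conditional distribution function of the centered statistic differs from the continuous function $\hat H_n$ by $o(1)$ in supremum norm, uniformly in the conditioning.

Take any sequence of conditioning values, and pass to a subsequence on which the corresponding $\Lambda_n$ is bounded or tends to infinity. In the first case Theorem \ref{main}(ii) applies. The laws $\hat H_n$ are tight and have uniformly bounded densities, so the approximation holds in supremum norm. In the second case both laws, after division by $s_n$, converge to $\cN(0,2)$. This follows from Theorem \ref{main}(i) and (iii) and from the characteristic function of $Z_{\hat\nu_n}(x^2)$.
\end{proof}

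\section{Supplementary: Proofs of the lemmas}

\subsection{Proof of Lemma \ref{mart}}

Set $D_j=0$ from the first $j$ at which $\E_{j-1}D_j^2>1$ or $\sum_{i\le j}\E_{i-1}D_i^2>K$. This predictable change matters with probability $o(1)$. Let $\varphi_j=\E_{j-1}e^{\ii D_j}=1+\E_{j-1}\chi(D_j)$, so that $|\varphi_j-1|\le\E_{j-1}D_j^2/2$. The product $\varphi=\prod\varphi_j$ satisfies $e^{-K}\le|\varphi|\le1$. Since $\sum|\varphi_j-1|^2\to0$, we have $\varphi-e^{\psi_n}\to0$ in probability. Successive conditioning gives $\E[e^{\ii\sum D_j}/\varphi]=1$. Therefore
\[
|\E e^{\ii\sum D_j}-e^{\psi_n}|\le e^K\E|\varphi-e^{\psi_n}|\to0 .
\]
\qed

\subsection{Proof of Lemma \ref{mom}}

For a partition $\pi$ of $\{1,\dots,k\}$ and $v\in\cH$, let $\mathfrak m_\pi(v)=\sum\prod_{B\in\pi}v_{a_B}^{|B|}$, summed over distinct indices $a_B$. Write $(n)_l=n(n-1)\cdots(n-l+1)$. By exchangeability, for distinct $a_B$,
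\begin{equation}\label{exch}
\E\prod_{B\in\pi}r_{ja_B}^{|B|}=\frac{\E\mathfrak m_\pi(r_j)}{(n)_{|\pi|}},\qquad\text{so}\qquad \E(v^Tr_j)^k=\sum_\pi\frac{\mathfrak m_\pi(v)\,\E\mathfrak m_\pi(r_j)}{(n)_{|\pi|}}.
\end{equation}
By inclusion and exclusion, $\mathfrak m_\pi$ is a fixed polynomial in the power sums $S_l(v)=\sum_av_a^l$. For two blocks of sizes $l$ and $k-l$ it equals $S_lS_{k-l}-S_k$. For unit vectors in $\cH$ we have $S_1=0$, $S_2=1$, $S_3^2\le S_4\le1$ and $|S_l|\le S_4$ for $l\ge4$. So partitions with three or more blocks contribute $O(n^{-3})$.

For $k=4$, each $\mathfrak m_\pi$ is a combination of $S_2^2$ and $S_4$. The partitions with one and two blocks then give
\begin{equation}\label{four}
\E(v^Tr_j)^4=3\beta_j'\|v\|^4+\beta_jS_4(v),
\end{equation}
with $\beta_j,\beta_j'$ as stated. For a unit vector $v$ and $k\ge3$, we get in the same way
\begin{equation}\label{six}
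\E(v^Tr_j)^{2k}=n^{-1}S_{2k}(v)\,\E S_{2k}(r_j)+O_k\big(n^{-2}S_4(v)q_j+n^{-3}\big).
\end{equation}
Part (a) follows by scaling and by separating real and imaginary parts. Polarizing (\ref{four}) gives
\[
\E(r_j^TAr_j)(r_j^TBr_j)=\beta_j'(\tr A\tr B+2\tr AB)+\beta_j\sum_kA_{kk}B_{kk},
\]
which contains (b).

By (\ref{four}), $\E\rho_{ij}^4=3n^{-2}+q_iq_j/n+O((q_i+q_j)/n^2)$. Summing gives the first claim in (c), because $\delta=o(s^2)$. By (\ref{six}) and (\ref{nu}),
\[
\sum_{i<j}\E\rho_{ij}^{2k}=\int u^kd\nu+O_k(\delta),\qquad k\ge3 .
\]
The functions $\vartheta(u)/u^2$ are uniformly Lipschitz and vanish at zero. They can therefore be approximated uniformly, to any accuracy, by finitely many polynomials vanishing at zero. Since $\sum\E\rho_{ij}^4$ and $\int u^2d\nu$ are $O(s^2)$, the second claim follows. \qed

\subsection{Proof of Lemma \ref{var}}

We begin with two bounds. Let $A$ be a sum of some of the $P_l$, $l\ne i$. The Golden--Thompson inequality $\tr e^{X+Y}\le\tr e^Xe^Y$ gives
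\[
\E\tr e^{\theta(A+P_i)}\le\Big(1+\frac{e^\theta-1}N\Big)\E\tr e^{\theta A}.
\]
Iterating, as in Ahlswede and Winter (2002), we get for every $\theta>0$
\begin{equation}\label{GT}
\E\tr e^{\theta A}\le K_\theta N,\qquad \E\,r_i^Te^{\theta A}r_i\le K_\theta .
\end{equation}
Next, for any bounded operator $A\ge0$, unit vector $v$ and $\tau\in[0,1]$,
\begin{equation}\label{Dyson}
v^Te^{\theta(A+\tau vv^T)}v\le e^\theta\,v^Te^{\theta A}v .
\end{equation}
Indeed, the $k$th term of the Dyson series is $(\tau\theta)^k$ times an integral of $\prod_{l=0}^kv^Te^{t_l\theta A}v$ over a simplex $\sum t_l=1$ of volume $1/k!$. By Jensen's inequality the product is at most $v^Te^{\theta A}v$.

\emph{The quadratic form.} Let $A=\sum_{i\in J}P_i$ with $j\notin J$. For $i\in J$ and $t\in[0,1]$ put
\[
a_i(t)=e^{t\zeta A}r_i,\qquad b_i(t)=e^{t\zeta(A-P_i)}r_i,\qquad H=r_i^Te^{2\theta(A-P_i)}r_i .
\]
By (\ref{Dyson}), $\|a_i(t)\|^2$ and $\|b_i(t)\|^2$ are $O(H)$. By (\ref{GT}) and Jensen's inequality, $\E H^2\ls1$. Duhamel's formula reads
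\[
e^{\zeta A}-e^{\zeta(A-P_i)}=\zeta\int_0^1a_i(t)b_i(1-t)^Tdt .
\]
The conditional mean of $r_j^Te^{\zeta A}r_j$ given $r_j$ is constant. So Lemmas \ref{ES} and \ref{mom}(a) give
\begin{equation}\label{boot}
\Var(r_j^Te^{\zeta A}r_j)\ls|\zeta|^2\sum_{i\in J}\ \prod_{x\in\{a_i,b_i\}}\Big(\frac1{n^2}+\frac{q_j}n\sup_t\E\|x(t)\|_4^4\Big)^{1/2}.
\end{equation}
Using only $\|x\|_4\le\|x\|$, we see that this is $O(|\zeta|^2q_j)$ for all $J$ and $j\notin J$. In particular, $\Var H\ls q_i$.

We now improve the bounds on the $4$-norms. Apply Lemma \ref{mom}(a) to each coordinate of $b_i(t)$ to get
\[
\E\|b_i(t)\|_4^4\ls n^{-1}q_i\,\E\tr e^{4\theta(A-P_i)}\ls q_i .
\]
On the event $H\le2\E H$, the identity
\[
a_i(t)=b_i(t)+\zeta\int_0^tb_i(t-t')\,r_i^Ta_i(t')\,dt'
\]
gives $\|a_i(t)\|_4\le\|b_i(t)\|_4+K|\zeta|\int_0^1\|b_i(t')\|_4\,dt'$. On the complementary event, $\|a_i(t)\|_4^4\ls H^2\le4(H-\E H)^2$. Hence $\E\|a_i(t)\|_4^4\ls(1+|\zeta|)^4q_i$. Substituting in (\ref{boot}) proves the first assertion.

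\emph{The trace.} Fix $j$ and $\tau\in[0,1]$, and now put
\[
g(t)=r_j^Te^{t\zeta W_j}r_j,\qquad u(t)=r_j^Te^{t\zeta(W_j+\tau P_j)}r_j,\qquad H=r_j^Te^{2\theta W_j}r_j .
\]
Then $\tr e^{\zeta W}-\tr e^{\zeta W_j}=\zeta\int_0^1u(1)\,d\tau$. Duhamel's formula gives $u=g+\tau\zeta\,g*u$, where $(g*u)(t)=\int_0^tg(t-t')u(t')\,dt'$.

Let $\bar\mu$ be the expectation of the spectral measure of $W_j$ at $r_j$. Define $\bar g,\bar u$ like $g,u$, with $W_j$ replaced by multiplication by $x$ on $L^2(\bar\mu)$ and $r_j$ by the constant $1$. These functions are deterministic, $\bar g=\E g$, and $\bar u=\bar g+\tau\zeta\,\bar g*\bar u$. With $d=g-\bar g$, the two equations imply
\[
u-\bar u=d+\tau\zeta\,(u+\bar u)*d+(\tau\zeta)^2\,u*\bar u*d .
\]
By (\ref{Dyson}), $|u|\ls H$ and $|\bar u|\ls\E H\ls1$ on $[0,1]$. Use the identity when $H\le2\E H$, and these bounds alone otherwise. We obtain
\[
|u(1)-\bar u(1)|\ls|d(1)|+(1+|\zeta|)^2\int_0^1|d(t)|\,dt+|H-\E H| .
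\]
By the first assertion, the right side has mean square $O((1+|\zeta|)^8v_j)$. Lemma \ref{ES} with $\Delta_j=\zeta\int_0^1(u(1)-\bar u(1))\,d\tau$ completes the proof. \qed

\subsection{Proof of Lemma \ref{dense}}

Let $\mathcal E$ be the closure in $\|\cdot\|_{\theta+1}$ of the restrictions of complex functions in $C_c^\infty(\R)$. Cutting off and mollifying shows that $\mathcal E$ contains $f$, the polynomials and the $f_z$. Let $\mathcal L$ be a continuous linear functional on $\mathcal E$. The function $\zeta\mapsto\mathcal L(e^{\zeta x})$ is analytic for $\Re\zeta<\theta+1$. If it vanishes identically, then $\mathcal L=0$ by Fourier inversion.

If $\mathcal L$ annihilates the polynomials, all derivatives of this function vanish at zero. If $\mathcal L$ annihilates $1$ and the $f_z$, then differentiation in $z$ gives
\[
0=\mathcal L\big((x-z)^{-1}\big)=\ii\int_0^\infty e^{\ii tz}\mathcal L(e^{-\ii tx})\,dt,\qquad \Im z>4(1+c),
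\]
so that $\mathcal L(e^{-\ii tx})=0$ for all $t>0$. In both cases $\mathcal L=0$, and the Hahn--Banach theorem gives the result. Each class is closed under conjugation, so the approximants may be taken real. \qed

\subsection{Proof of Lemma \ref{res}}

(a) Let $\eta=\Im z>0$. Since $G_j=\ii\int_0^\infty e^{\ii tz}e^{-\ii tW_j}dt$, Lemma \ref{var} gives $\Var g_j\ls\eta^{-6}v_j$. Also $|\E g_j-\bar m|\le1/(N\eta)$. Both $g_j$ and $\bar m$ are Stieltjes transforms of probability measures on $[0,\infty)$, so $|1+g_j|^{-1}$ and $|1+\bar m|^{-1}$ are at most $|z|/\eta$. Insert
\[
\frac{g_j}{1+g_j}=\frac{\bar m}{1+\bar m}+\frac{g_j-\bar m}{(1+\bar m)^2}-\frac{(g_j-\bar m)^2}{(1+\bar m)^2(1+g_j)}
\]
in $N(1+z\bar m)=\sum\E[g_j/(1+g_j)]$. This gives
\[
1+z\bar m=\frac{c_n\bar m}{1+\bar m}+R,\qquad |R|\ls\eta^{-9}s^2/n .
\]
The measure underlying $\bar m$ has mean $c_n$, so $|\bar m|\ge\Im\bar m\ge\eta/K$. If $|R/\bar m|\le\eta/2$, then uniqueness in (\ref{MP}) gives $\bar m=m(z-R/\bar m)$, and so $|\bar m-m|\le4\eta^{-2}|R/\bar m|$. Otherwise the same inequality follows from $|\bar m-m|\le2/\eta$. This proves (a).

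(b) By (a), $\E G_j$ and $\E G_{ij}$ are of the form $(m+O(s^2/n))I$. The proof of Lemma \ref{var} applies to $W_{ij}$ as well as to $W_j$. This gives the first bound.

Let $v$ be deterministic with $\|v\|\le1$. Deleting $r_l$ changes $v^TG_jv$ by $O(|v^TG_{lj}r_l|^2)$, which has mean square $O(q_l/n)$. Hence $\Var(v^TG_jv)\ls\delta$, and likewise for $G_{ij}$. This gives the second bound. It also shows that $A=G_{ij}-mI$ satisfies $\E|A_{kk}|^4\ls\E|A_{kk}|^2\ls\delta$.

Now consider $A_{12}$, whose mean is $O(1/n)$. Deleting $r_l$ changes it by $O(|x_1x_2|)$, where $x=(W_{ij}-P_l-z)^{-1}r_l$. By Lemma \ref{mom}(a), $\E_{r_l}|x_1x_2|^2\ls q_l/n$ and $\E\|x\|_4^4\ls q_l$. The vector $x$ is exchangeable and $\|x\|\le1$. Therefore
\[
\E|x_1x_2|^2\ls n^{-2},\qquad \E|x_1x_2|^4\ls n^{-2}\E\|x\|_4^8\ls n^{-2}q_l .
\]
Lemma \ref{ES} gives $\E|A_{12}|^4\ls\delta/n$, so $\sum_{k,l}\E|A_{kl}|^4\ls n\delta$. Two further applications of Lemma \ref{mom}(a) yield
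\begin{align*}
\E\|x_{ij}\|_4^4&\ls\frac1n+\frac{q_i}n\sum_{k,l}\E|A_{kl}|^4\ls v_i,\\
\sum_{i\ne j}\E|e_{ij}|^6&\ls\sum_{i\ne j}\Big(\frac1{n^3}+\frac{q_jv_i}n\Big)\ls\delta s^2 .
\end{align*}
\qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Ahlswede, R. and Winter, A. (2002). Strong converse for identification via quantum channels. \emph{IEEE Trans. Inform. Theory} 48.

Bai, Z. D. and Silverstein, J. W. (2004). CLT for linear spectral statistics of large-dimensional sample covariance matrices. \emph{Ann. Probab.} 32.

Bao, Z., Lin, L.-C., Pan, G. and Zhou, W. (2015). Spectral statistics of large dimensional Spearman's rank correlation matrix and its application. \emph{Ann. Statist.} 43.

Benaych-Georges, F., Guionnet, A. and Male, C. (2014). Central limit theorems for linear statistics of heavy tailed random matrices. \emph{Comm. Math. Phys.} 329.

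Benaych-Georges, F. and Maltsev, A. (2016). Fluctuations of linear statistics of half-heavy-tailed random matrices. \emph{Stochastic Process. Appl.} 126.

Bingham, N. H., Goldie, C. M. and Teugels, J. L. (1987). \emph{Regular Variation}. Cambridge University Press.

Brown, B. M. and Eagleson, G. K. (1971). Martingale convergence to infinitely divisible laws with finite variances. \emph{Trans. Amer. Math. Soc.} 162.

Burkholder, D. L. (1973). Distribution function inequalities for martingales. \emph{Ann. Probab.} 1.

Chatterjee, S. (2008). A new method of normal approximation. \emph{Ann. Probab.} 36.

Chen, H., Pan, G. and Wang, C. (2026). Phase transition of Schott's statistic for high-dimensional heavy-tailed data. arXiv:2606.12943.

Gao, J., Han, X., Pan, G. and Yang, Y. (2017). High dimensional correlation matrices: the central limit theorem and its applications. \emph{J. R. Stat. Soc. B} 79. Preprint, arXiv, November 2014.

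Heiny, J., Hu, X. and Seo, F. (2026). Non-Gaussian fluctuations for traces of squared sample correlation matrices in high dimensions. arXiv:2608.05871.

Heiny, J. and Parolya, N. (2024). Log determinant of large correlation matrices under infinite fourth moment. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 60.

Heiny, J. and Yao, J. (2022). Limiting distributions for eigenvalues of sample correlation matrices from heavy-tailed populations. \emph{Ann. Statist.} 50.

Heyde, C. C. and Brown, B. M. (1970). On the departure from normality of a certain class of martingales. \emph{Ann. Math. Statist.} 41.

LePage, R., Woodroofe, M. and Zinn, J. (1981). Convergence to a stable distribution via order statistics. \emph{Ann. Probab.} 9.

Li, Y., Lin, Z., Liu, Y., Xie, J. and Zhao, H. (2026). Staircase phase transitions for the extreme eigenvalues of heavy-tailed sample correlation matrices. arXiv:2610.06731.

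Li, Y., Liu, Z., Xie, J. and Zhou, W. (2026). The logarithmic law of sample correlation matrices. arXiv:2603.19800.

Li, Y., Pan, G., Xie, J. and Zhou, W. (2024). Necessary and sufficient condition for CLT of linear spectral statistics of sample correlation matrices. arXiv:2409.12536.

Lin, Z., Pan, G., Zhao, H. and Zhou, W. (2026). Phase transition for the smallest eigenvalue of high-dimensional sample correlation matrices. arXiv:2609.15731.

Lytova, A. and Pastur, L. (2009). Central limit theorem for linear eigenvalue statistics of random matrices with independent entries. \emph{Ann. Probab.} 37.

Schott, J. R. (2005). Testing for complete independence in high dimensions. \emph{Biometrika} 92.

Shcherbina, M. (2011). Central limit theorem for linear eigenvalue statistics of the Wigner and sample covariance random matrices. arXiv:1101.3249.

Yin, Y., Zheng, S. and Zou, T. (2023). Central limit theorem of linear spectral statistics of high-dimensional sample correlation matrices. \emph{Bernoulli} 29.

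Zheng, S., Bai, Z. and Yao, J. (2015). Substitution principle for CLT of linear spectral statistics of high-dimensional sample covariance matrices with applications to hypothesis testing. \emph{Ann. Statist.} 43.

\endgroup
\end{document}
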